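\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\P{{\mathsf P}}
\def\Q{{\mathsf Q}}
\def\E{{\mathsf E}}
\newcommand{\fy}{\mathsf y}
\newcommand{\fz}{\mathsf z}
\newcommand{\Ev}{\mathcal E}
\newcommand{\Walk}{\textsc{SeedWalk}}
\newcommand{\Sum}{\textsc{SeedSum}}

\title{On Provable Algorithms for Crystallographic Phase Retrieval at and beyond Square-Root Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crystallographic phase retrieval asks for a sparse periodic signal with given Fourier magnitudes. For $k$ atoms on a grid of $N$ sites, experiments indicate that the difficulty grows exponentially with $\mu=k^2/N$. Known polynomial-time guarantees need $k$ well below $\sqrt N$, and the algorithms used for larger $k$ are heuristic. We give two algorithms with proved guarantees for random signals. The first runs in time $N^{O(1+\mu)}$ for $k$ up to a power of $N$ above $1/2$, so it is \emph{polynomial for $k\le C\sqrt N$, for every constant $C$}. The second runs in time $\exp(O(\mu\log^4N))$ for $\sqrt N\le k\le N/\log^4N$. Both tolerate Gaussian noise at a constant signal-to-noise ratio. With high probability, each produces a list containing the true signal and returns a signal that fits the data at least as well. In particular, random instances of the beltway problem with $\Theta(\sqrt N)$ points are solvable in polynomial time.
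\end{abstract}

\section{Introduction}

The crystallographic phase retrieval problem, also called the phase problem, is the problem of finding a sparse periodic signal from the magnitudes of its Fourier transform. It is the computational step of X-ray crystallography, in which the signal describes the atoms of a crystal and the detector records intensities but no phases. The intensities are equivalent to the periodic autocorrelation of the signal, known as the \emph{Patterson function}. For binary signals on a cycle, the problem becomes the beltway problem of reconstructing points from their unlabeled distances~\cite{SSL}.

We study signals with about $k$ atoms placed at random on a periodic grid of $N$ sites. Each pair of atoms contributes a peak to the Patterson function, so a lag receives about $\mu=k^2/N$ peaks. When $\mu$ is small, the peaks are isolated and atoms can be placed one at a time. When $\mu$ is a large constant, nearly every lag is occupied and the individual peaks can no longer be read off.

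Two questions arise. First, \emph{can the problem be solved in polynomial time once the peaks overlap?} Second, \emph{does any algorithm provably have a running time governed by $\mu$?} Elser, Lan and Bendory~\cite{ELB} observed that the running time of a leading iterative method grows exponentially with $\mu$. They pointed out that all algorithms in use are heuristic, and raised the complexity of the periodic problem as a theoretical question. Bendory and Edidin~\cite{BE} also list provable algorithms among the missing parts of the theory.

Much of the existing theory concerns uniqueness and stability~\cite{BE,Ranieri,ZZ}. On the algorithmic side, Jaganathan, Oymak and Hassibi~\cite{JOH} recover random signals with $k=O(N^{1/2-\epsilon})$ from the aperiodic autocorrelation, and Novikov and White~\cite{NW} give a faster multidimensional method below the same scale. For the periodic problem at constant $\mu$, Elser~\cite{Elser} analyzes a backtracking search in a heuristic model, and his estimate of its size is quasi-polynomial. For noiseless data there is also a subexponential method based on integer factoring~\cite{HGS}.

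In this work, we answer both questions affirmatively for random signals. We give two algorithms: \Walk{} for the regime in which $\mu$ is at most a small power of $N$, and \Sum{} for larger $\mu$. Both begin by guessing the positions of a few atoms, called \emph{seeds}, and superposing copies of the Patterson function shifted to the seeds. With $j$ seeds, the superposition distinguishes an atom from an empty site at signal-to-noise ratio about $j/\mu$. \Sum{} takes $j$ large enough to read off every atom. This requires the ratio to grow with $\log N$, and guessing that many seeds takes superpolynomial time even at constant $\mu$. \Walk{} guesses only $O(1+\mu)$ seeds. It uses the resulting weak evidence as the weights of a power iteration, which amplifies the signal by a constant factor in each of $\Theta(\log N)$ rounds.

The difficulty in analyzing \Walk{} is that no round has fresh randomness. All $N$ entries of the Patterson function are determined by $k$ positions, and the same entries serve both as weights and as the iteration matrix. We bound the moments of the iterate by assigning to each term of their expansion an integer \emph{defect}, which measures how far the term is from the largest possible order. The main step shows that a term of defect $\Delta$ is rigid outside $O(\Delta)$ places.

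Several ingredients come from earlier work. Patterson superposition is classical~\cite{Buerger}, and the intersection step of~\cite{JOH} is a form of it. Guessing a few vertices to raise a signal above a spectral threshold goes back to work on planted cliques~\cite{AKS}, where weak evidence is also amplified iteratively~\cite{DGP,DM}. Walks of logarithmic length are used in community detection~\cite{Massoulie,HS}. Counting walks by recording their exceptional steps follows F\"uredi and Koml\'os~\cite{FK}.

\section{Model}

\emph{\textbf{Signal generation.}} Let $\Gamma=\mathbb Z_{N_1}\times\dots\times\mathbb Z_{N_d}$ have $N$ elements, where $d$ is fixed and $N_1$ is the largest side. Fix an integer $B\ge1$ and a distribution $\nu$ on $\{1,\dots,B\}$ with $\nu(B)>0$, and let $\nu_1,\nu_2$ be its first two moments. Put
\[
\theta=k/N,\qquad \mu=k^2/N .
\]
The values $x(u)$, $u\in\Gamma$, are independent. With probability $1-\theta$ we have $x(u)=0$. Otherwise $u$ is an \emph{atom} and its weight $x(u)$ is drawn from $\nu$.

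\emph{\textbf{Observation.}} The Patterson function is $A_x(t)=\sum_u x(u)x(u+t)$. Its Fourier transform is $|\hat x|^2$. We observe
\[
A=A_x+\zeta ,
\]
where the noise satisfies $\zeta(t)=\zeta(-t)$ and is independent of $x$. Its values on distinct pairs $\{t,-t\}$ are independent centered Gaussians of variance at most $\sigma^2\mu$, for a fixed $\sigma\ge0$. This allows white noise of size $\Theta(k)$ on the intensities $|\hat x|^2$, which are themselves typically of size $\Theta(k)$.

\emph{\textbf{Solving an instance.}} An algorithm is given $A$ and the model parameters. It \emph{solves} the instance if it produces a list of signals in $\{0,\dots,B\}^\Gamma$ that contains $x$, and returns the member $x'$ minimizing $\|A_{x'}-A\|_2$. Then
\[
\|A_{x'}-A\|_2\le\|A_x-A\|_2 .
\]
For $\sigma=0$, the output has exactly the prescribed Fourier magnitudes. It equals $x$ up to translation and reflection whenever the magnitudes determine $x$ up to these symmetries. As in~\cite{ELB,Elser}, uniqueness is not part of the success criterion, and we do not prove it.

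\emph{\textbf{Other notation.}} Running times count arithmetic operations. Logarithms are natural, and $N$ is sufficiently large throughout. Let $\bar x=\theta\nu_1$ and $\xi=x-\bar x$. Then
\begin{equation}\label{eq:mom}
|\xi(u)|\le B,\qquad \E\xi(u)=0,\qquad \E|\xi(u)|^r\le\theta B^r\quad(r\ge2).
\end{equation}
For a guess $T$ of the total weight, set
\begin{equation}\label{eq:center}
b(t)=A(t)-2\bar xT+N\bar x^2 .
\end{equation}
When $T=\sum_u x(u)$, this gives
\begin{equation}\label{eq:b}
b(t)=\sum_{u\in\Gamma}\xi(u)\xi(u+t)+\zeta(t).
\end{equation}
A set is \emph{Sidon} if $s_1+s_2=s_3+s_4$ holds among its elements only when $\{s_1,s_2\}=\{s_3,s_4\}$ as multisets. In a Sidon set, a nonzero difference $s-s'$ determines the pair $(s,s')$.

\section{Main results}

The constants in the following theorems may depend on $d,\nu,\sigma$ and $\delta$.

\begin{theorem}\label{thm:walk}
There is an absolute constant $c_0>0$ with the following property. Fix $\delta>0$ and assume that
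\[
N^\delta\le k\le N^{1/2+c_0}.
\]
Then Algorithm \Walk{}, with the parameters in~\eqref{eq:par1}, runs in time $N^{O(1+\mu)}$ and solves the instance with probability $1-O(1/k)$. In particular, it runs in polynomial time if $k\le C\sqrt N$ for any fixed $C$.
\end{theorem}

\begin{theorem}\label{thm:sum}
Assume that
\[
\sqrt N\le k\le N/\log^4N .
\]
Then Algorithm \Sum{}, with the parameter in~\eqref{eq:par2}, runs in time $\exp(O(\mu\log^4N))$ and solves the instance with probability $1-O(1/N)$.
\end{theorem}

Sections~\ref{sec:pf1} and~\ref{sec:pf2} reduce the two theorems to lemmas, which are proved in Section~\ref{sec:lem}.

\subsection{Algorithm \Walk{}}

Let $\varphi:\Gamma\to\mathbb R/18\mathbb Z$ be the homomorphism $\varphi(u)=18u_1/N_1$. Divide the grid into \emph{slabs}
\[
Y_h=\{u:\varphi(u)\in[h,h+1)\},\qquad h\in\mathbb Z_{18}.
\]
Each slab has $(1+o(1))N/18$ sites.

\begin{itemize}
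\item \textbf{Input:} The data $A$ and integers $j$ and $\ell$.
\item \textbf{Step 1: Guess the seeds.} For every $T\in\{0,\dots,BN\}$ and every choice of $j$-element sets $\Sigma_h\subset Y_h$, $h\in\mathbb Z_{18}$, form $b$ by~\eqref{eq:center} and perform Steps 2 and 3.
\item \textbf{Step 2: Iterate with superposition weights.} For $y\in Y_h$, let
\[
w(y)=\prod_{c=1}^3\ \sum_{s\in\Sigma_{h-2c-2}}b(y-s).
\]
Start from $Z_0\equiv1$, and for $r=1,\dots,\ell$ compute
\[
Z_r(y)=\sum_{y'\in Y_{h+2}}b(y'-y)\,w(y')\,Z_{r-1}(y'),\qquad y\in Y_h .
\]
\item \textbf{Step 3: Round.} For $y\in Y_h$, let $x'(y)$ be the integer nearest to $BZ_\ell(y)/\max_{Y_h}Z_\ell$. If this defines a signal in $\{0,\dots,B\}^\Gamma$, add it to the list.
\item \textbf{Output:} The member of the list that best fits $A$.
\end{itemize}

We choose
\begin{equation}\label{eq:par1}
j=\lceil L(1+\mu)\rceil,\qquad \ell=\lfloor\varepsilon\log k\rfloor,
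\end{equation}
where the constants $\varepsilon>0$ and $L\ge1$ are given by Lemma~\ref{lem:moment}.

\begin{remark}[Complexity of Algorithm \Walk{}]
There are at most $(BN+1)N^{18j}$ guesses, and each costs $O(\ell N^2)$ operations. The total is $N^{O(1+\mu)}$.
\end{remark}

\begin{remark}[Choice of the weights]
Suppose that the guess is correct. One round multiplies the contribution of walks through atoms by about $kj^3$. If the entries of $b$ were independent, it would multiply the fluctuations by about $\sqrt{N\mu(j\mu)^3}=k(j\mu)^{3/2}$. This explains why $j$ should be a large multiple of $\mu$. The slabs and the three factors in $w$ are what allow us to control the actual dependence.
\end{remark}

\subsection{Algorithm \Sum{}}

\begin{itemize}
\item \textbf{Input:} The data $A$ and an integer $j$.
\item \textbf{Step 1: Guess the seeds.} For every $T\in\{0,\dots,BN\}$ and every $(s_1,\dots,s_j)\in\Gamma^j$, form $b$ by~\eqref{eq:center}, reset $b(0)=0$, and perform Step 2.
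\item \textbf{Step 2: Superpose and round.} Let $x'(y)$ be the integer nearest to
\[
M(y)=\frac{\nu_1}{\nu_2\,j}\sum_{i=1}^j b(y-s_i).
\]
If $x'\in\{0,\dots,B\}^\Gamma$, add it to the list.
\item \textbf{Output:} The member of the list that best fits $A$.
\end{itemize}

For a sufficiently large constant $L'$, we choose
\begin{equation}\label{eq:par2}
j=\lceil L'\mu\log^3N\rceil .
\end{equation}

\begin{remark}[Complexity of Algorithm \Sum{}]
The enumeration dominates, and takes time $N^{j+O(1)}=\exp(O(\mu\log^4N))$.
\end{remark}

\section{Discussion}

\subsection{Comparison to the empirical hardness law}

The experiments in~\cite{ELB} show running times exponential in $\mu$ on a grid of fixed size. Related experiments on cycles appear in~\cite{BMS}. Theorem~\ref{thm:walk} proves an upper bound whose exponent is linear in $\mu$, with a factor $O(\log N)$. Theorem~\ref{thm:sum} extends this to nearly linear sparsity with further logarithmic factors. For $\sqrt N\le k\le N^{1-\epsilon}$, the exponent is polynomially smaller than that of exhaustive search, which takes time $\exp(\Theta(k\log N))$. We prove no lower bound. Our constants are large, and we make no claim about practical performance.

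\subsection{Comparison to existing algorithms}

The guarantee in~\cite{JOH} assumes $k=O(N^{1/2-\epsilon})$, aperiodic data and continuously distributed weights. Its noisy version assumes $k=O(N^{1/4-\epsilon})$. The algorithm starts from the largest distances, which have no counterpart on a periodic grid.

For periodic binary signals, Elser~\cite{Elser} models the differences as independent Poisson samples. In that model, backtracking is efficient when $\mu\ll1$. For large $\mu$, he estimates the number of search nodes at depth $r$ by
\[
\binom{N-1}{r-1}(1-e^{-\mu})^{\binom r2}.
\]
At fixed $\mu$, the maximum of this expression over $r$ is $N^{\Theta(\log N)}$. Theorem~\ref{thm:walk} gives a polynomial bound in the same regime, for the true distribution of the differences.

The algebraic method of~\cite{HGS}, as applied to cycles in~\cite{Elser}, factors an integer of $O(N\log N)$ bits. With the number field sieve, this takes heuristic time $\exp(N^{1/3+o(1)})$, and it requires exact data. Our bounds are smaller for $k\le N^{2/3-\epsilon}$, and they hold with noise.

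\subsection{Specialization to the beltway problem}

For $\Gamma=\mathbb Z_N$, $B=1$ and $\sigma=0$, the data are equivalent to the multiset of circular distances between atoms.

\begin{corollary}
Fix $C,\delta>0$, and let $S$ be a uniformly random $k$-subset of $\mathbb Z_N$ with $N^\delta\le k\le C\sqrt N$. Given the multiset of distances of $S$, Algorithm \Walk{} finds a set with the same multiset in polynomial time, with probability $1-O(k^{-1/2})$.
\end{corollary}

Indeed, the model has exactly $k$ atoms with probability $\Omega(k^{-1/2})$, and conditioning on this event makes the set of atoms uniform.

\section{Proof of Theorem~\ref{thm:walk}}\label{sec:pf1}

It suffices to show that some guess in Step 1 produces $x$. Take the correct $T$, so that~\eqref{eq:b} holds. Let $\Sigma_h$ be a uniformly random set of $j$ atoms in $Y_h$, chosen arbitrarily if there are too few atoms. Write $\P$ for the joint law of the signal, the noise and the seeds. We take $c_0\le1/50$. Since $\mu\le k^{4c_0}$, this gives $j\le k^{1/12}$.

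For $y_0\in Y_h$, the iterate is a sum over walks:
\begin{equation}\label{eq:walk}
Z_\ell(y_0)=\sum_{y_1\in Y_{h+2}}\cdots\sum_{y_\ell\in Y_{h+2\ell}}\ \prod_{r=1}^\ell b(y_r-y_{r-1})\,w(y_r).
\end{equation}
Expand every factor $b$ by~\eqref{eq:b}. Let $Z^\circ(y_0)$ be the sum of the terms in which each $b(y_r-y_{r-1})$ contributes $\xi(y_{r-1})\xi(y_r)$ and each $b(y_r-s)$ contributes $\xi(s)\xi(y_r)$. This sum factorizes:
\begin{equation}\label{eq:main}
Z^\circ(y_0)=\xi(y_0)\Lambda_h,\qquad
\Lambda_h=\prod_{r=1}^\ell\Bigg[\sum_{y\in Y_{h+2r}}\xi(y)^{e_r}\Bigg]\prod_{c=1}^3\Bigg[\sum_{s\in\Sigma_{h+2r-2c-2}}\xi(s)\Bigg],
\end{equation}
where $e_r=5$ for $r<\ell$ and $e_\ell=4$. Put $R=Z_\ell-Z^\circ$. We consider three error events.

\begin{itemize}
\item \textbf{Signal error event.} $\Ev_1$ is the event that some slab $Y_h$ contains fewer than $\theta|Y_h|-k^{2/3}$ atoms, or contains no atom of weight $B$.
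\item \textbf{Seed error event.} $\Ev_2$ is the event that the set of all $18j$ seeds is not Sidon.
\item \textbf{Iteration error event.} $\Ev_3$ is the event that $|R(y)|>(j^3k/12000)^\ell$ for some $y\in\Gamma$.
\end{itemize}

We first check that the algorithm succeeds on $\Ev_1^c\cap\Ev_3^c$. Each slab then has at least $k/19$ atoms, and $\xi\ge1/2$ at every atom. The empty sites lower a sum over $y$ in~\eqref{eq:main} by at most $N\bar x^5=o(k)$. So each sum over $y$ is at least $k/700$, and each sum over seeds is at least $j/2$. Hence $\Lambda_h\ge(j^3k/6000)^\ell$, and
\[
Z_\ell(y)/\Lambda_h=\xi(y)+O(2^{-\ell})=x(y)+o(1)
\]
uniformly in $y\in Y_h$. Each slab contains an atom of weight $B$, so Step 3 produces $x$.

To bound the error events, we use a planted law $\Q$. Under $\Q$, the sets $\Sigma_h$ are independent uniform $j$-subsets of the slabs. The seeds receive independent weights from $\nu$. All other sites and the noise are generated as in the model.

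\begin{lemma}\label{lem:plant}
We have $\P(\Ev_1)\le e^{-\Omega(k^{1/3})}$ and $\Q(\Ev_2)=O(1/k)$. Moreover, $\P(\Ev\setminus\Ev_1)\le2\Q(\Ev)$ for every event $\Ev$.
\end{lemma}

\begin{lemma}\label{lem:moment}
There are an absolute constant $c_0\in(0,1/50]$, constants $\varepsilon>0$ and $L\ge1$, and a constant even integer $q$ such that the following holds under the assumptions of Theorem~\ref{thm:walk}. Condition $\Q$ on any Sidon choice of seeds and any weights at the seeds. Then, for every $y_0\in\Gamma$,
\[
\E\,R(y_0)^q\le N^{-2}\,(j^3k/12000)^{q\ell}.
\]
\end{lemma}

Markov's inequality and a union bound over $y_0$ give $\Q(\Ev_3\setminus\Ev_2)\le1/N$. Therefore
\[
\P(\Ev_1\cup\Ev_3)\le\P(\Ev_1)+2\Q(\Ev_2)+2/N=O(1/k),
\]
which proves the theorem.

\section{Proof of Theorem~\ref{thm:sum}}\label{sec:pf2}

Take the correct $T$, and recall that \Sum{} resets $b(0)=0$. We use the following estimates.

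\begin{lemma}\label{lem:dense}
Under the assumptions of Theorem~\ref{thm:sum}, with probability $1-O(1/N)$ we have $T=(1+o(1))k\nu_1$ and, uniformly in $t$ and $y$,
\[
|b(t)|=O(\sqrt\mu\log N),\qquad \sum_s x(s)b(y-s)=k\nu_2\,x(y)+o(k).
\]
\end{lemma}

Fix $x$ and $\zeta$ satisfying these estimates. Draw $s_1,\dots,s_j$ independently, each equal to $s$ with probability $x(s)/T$. Then $M(y)$ has mean $x(y)+o(1)$ and is an average of $j$ independent terms of size $O(\sqrt\mu\log N)$. By Lemma~\ref{lem:freedman} below, it deviates from its mean by more than $1/4$ with probability at most
\[
2\exp\big(-\Omega(j/(\mu\log^2N))\big)\le N^{-2},
\]
provided that $L'$ is large enough. A union bound over $y$ shows that some tuple of seeds makes Step 2 produce $x$. The algorithm tries every tuple, which proves the theorem.

\section{Proof of Lemmas}\label{sec:lem}

We use the following form of Bernstein's inequality.

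\begin{lemma}[Freedman~\cite{Freedman}]\label{lem:freedman}
Let $X_1,X_2,\dots$ be a finite sequence of martingale differences. Suppose that, almost surely, $|X_i|\le a$ and $\sum_i\E[X_i^2\mid\text{past}]\le V$. Then, for $t>0$,
\[
\P\Big(\Big|\sum_iX_i\Big|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2V+2at/3}\Big).
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:plant}}

Let $k_h$ be the number of atoms in $Y_h$. By Lemma~\ref{lem:freedman}, $k_h<\theta|Y_h|-k^{2/3}$ has probability $e^{-\Omega(k^{1/3})}$. A slab has no atom of weight $B$ with probability $e^{-\Omega(k)}$. This bounds $\P(\Ev_1)$.

Under $\Q$, list the seeds of each slab in random order. A failure of the Sidon property is one of at most $(18j)^4$ linear equations, in which some seed has coefficient $\pm1$ or $\pm2$. Given the other seeds, this seed is uniform on at least $N/19$ sites, of which at most $2^d$ solve the equation. Thus $\Q(\Ev_2)=O(j^4/N)=O(1/k)$.

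Outside $\Ev_1$, the likelihood ratio is
\[
\frac{d\P}{d\Q}=\prod_h\frac{\theta^j\binom{|Y_h|}j}{\binom{k_h}j}
\le\prod_h\Big(\frac{\theta|Y_h|}{k_h-j}\Big)^j\le\big(1+O(k^{-1/3})\big)^{18j}\le2 .
\]

\subsection{Proof of Lemma~\ref{lem:moment}}\label{sec:expand}

Fix the seeds, their weights and $y_0\in Y_h$. Let $q$ be even, and put $n=q\ell$.

\emph{\textbf{Expansion of the moment.}} The power $R(y_0)^q$ is a sum over $q$ walks, which we call \emph{strands}. Their $n$ positions are the \emph{nodes} $i\in[q]\times[\ell]$. Write $i^-$ for the predecessor of $i$ in its strand. The predecessor of a first node is the \emph{root} $o$, with $y_o=y_0$.

In a term of~\eqref{eq:walk}, each node $i$ carries a site $y_i$ and three seeds $s_{i,1},s_{i,2},s_{i,3}$, called its \emph{labels}. The three labels lie in different slabs. The node also carries four \emph{edges} $(i,c)$, one of each \emph{color} $c\in\{0,1,2,3\}$, with lags
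\[
t_{i,0}=y_i-y_{i^-},\qquad t_{i,c}=y_i-s_{i,c}\quad(c=1,2,3).
\]
The edge of color $0$ is the \emph{step} of $i$, and the other three are its \emph{legs}. A lag $t$ of color $c$ has $\varphi(t)\in(2c+1,2c+3)$. These four intervals and their negatives are pairwise disjoint modulo $18$ and avoid $0$. So lags are nonzero, and $t_e=\pm t_{e'}$ forces $e$ and $e'$ to have the same color and the same lag.

When $b(t_e)$ is expanded by~\eqref{eq:b}, the edge $e$ selects either $\zeta(t_e)$ or a product $\xi(u)\xi(u+t_e)$. In the second case we call $u$ its \emph{tail} and $u+t_e$ its \emph{head}. A strand is \emph{true} if each of its edges $(i,c)$ selects the product with head $y_i$. The true strands make up $Z^\circ$, so $R(y_0)^q$ is the sum of the terms with no true strand.

By Wick's formula, the expectation of the noise factors is a sum over perfect matchings of the edges that select noise. A matched pair contributes zero unless its lags are equal. In that case it contributes at most
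\[
\sigma^2\mu=\sigma^2\sum_{u\in\Gamma}\theta^2 .
\]
We account for this by giving both edges the tail $u$ and head $u+t_e$ in a new copy of $\Gamma$, private to that pair, and summing over $u$.

A \emph{configuration} is a choice of all sites, labels, matched noise pairs and tails. Its \emph{points} are the distinct heads and tails, and the $4n$ edges form a loopless multigraph $K$ on these points. Let $v$ be the number of points that are not seeds. Call a configuration \emph{admissible} if no strand is true and every nonseed point has degree at least two. By independence and~\eqref{eq:mom},
\begin{equation}\label{eq:config}
\E R(y_0)^q\le\big(B(1+\sigma)\big)^{8n}\sum_{\text{admissible}}\theta^v .
\end{equation}
The separation of the colors gives the following fact.
\begin{itemize}
\item[($*$)] Two edges of $K$ with the same pair of ends have the same color, the same head and the same lag.
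\end{itemize}

\emph{\textbf{Patterns and their defects.}} The \emph{pattern} of an admissible configuration records the labels, which edges select noise, which of the $8n$ ends coincide, and which ends are which seeds. In particular, it determines $K$.

Write $z_a$ for the position of a point $a$. The configurations with a given pattern solve the $4n$ linear equations
\begin{equation}\label{eq:system}
z_{\mathrm{head}(e)}-z_{\mathrm{tail}(e)}=t_e
\end{equation}
over $\Gamma$. The unknowns are the $n$ sites $y_i$ and the positions of the $v$ nonseed points.

Let $\mathcal V$ be the space of \emph{rational} solutions of the homogeneous system, obtained by setting the root and all seeds to zero. Put $D=\dim\mathcal V$. The unknowns define linear functionals $\fy_i$ and $\fz_a$ on $\mathcal V$, and we set $\fy_o=0$ and $\fz_s=0$ for seeds $s$. The leg equations express each $\fy_i$ in terms of the $\fz_a$, so $D\le v$.

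The system~\eqref{eq:system} has at most $2^{4nd}N^D$ solutions over $\Gamma$. To see this, choose a nonsingular square submatrix of maximal size and fix the remaining $D$ unknowns. Each row has at most four nonzero entries, all $\pm1$. By Hadamard's inequality, the determinant has absolute value at most $2^{4n}$. By the Smith normal form, this also bounds the number of solutions over each cyclic factor of $\Gamma$.

Define the \emph{defect} of the pattern by
\[
\Delta=n+v-2D .
\]
Since $N=k^2/\mu$ and $\theta=\mu/k$, we have $N^D\theta^v=k^{n-\Delta}\mu^{v-D}$. Thus~\eqref{eq:config} gives
\begin{equation}\label{eq:patterns}
\E R(y_0)^q\le C_1^n\,k^n\sum_{\text{patterns}}\mu^{v-D}k^{-\Delta},\qquad C_1=2^{4d}\big(B(1+\sigma)\big)^8 .
\end{equation}
The next lemma is proved in Sections~\ref{sec:defect}--\ref{sec:count}.

\begin{lemma}\label{lem:count}
Every pattern has nonnegative defect. There is an absolute integer constant $C_0\ge1$ such that, for every $\Delta\ge0$,
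\[
\sum_{\text{patterns of defect }\Delta}\mu^{v-D}\le\big(C_0(1+\Delta)\big)^{C_0n}\,(nj)^{C_0(\Delta+q)}\,j^{3n}\,L^{-\ell\max\{q-C_0\Delta,\,0\}} .
\]
\end{lemma}

\emph{\textbf{Choice of the constants.}} Put $C_2=12000\,C_0C_1$. By~\eqref{eq:patterns} and Lemma~\ref{lem:count}, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{\Delta\ge0}\big(C_2(1+\Delta)\big)^{C_0n}\,(nj)^{C_0(\Delta+q)}\,k^{-\Delta}\,L^{-\ell\max\{q-C_0\Delta,\,0\}}\le N^{-2}.
\end{equation}
Take
\[
c_0=\frac1{50C_0^2},\qquad \Delta_0=\lceil6/\delta\rceil,\qquad q=2C_0\Delta_0,
\]
and write $\Delta'=\max\{\Delta,\Delta_0\}$. Choose $\varepsilon>0$ so small that
\[
C_0q\varepsilon\log\big(C_2(1+\Delta)\big)\le\Delta'/4\qquad\text{for all }\Delta\ge0 .
\]
Finally, take $L=e^{2/\varepsilon}$, so that $L^\ell\ge k$.

Since $n\le q\varepsilon\log k$, the first factor in~\eqref{eq:goal} is at most $k^{\Delta'/4}$. Since $\mu\le k^{4c_0}$, we have $nj\le k^{1/(12C_0^2)}$. Also $\Delta+q\le3C_0\Delta'$, so the second factor is at most $k^{\Delta'/4}$.

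A term with $\Delta\ge\Delta_0$ is therefore at most $k^{-\Delta/2}$. If $\Delta<\Delta_0$, then $q-C_0\Delta\ge\Delta_0$, and the term is at most $k^{\Delta_0/2}L^{-\ell\Delta_0}\le k^{-\Delta_0/2}$. The whole sum is at most
\[
(\Delta_0+2)k^{-\Delta_0/2}\le(\Delta_0+2)N^{-3}.
\]
This proves~\eqref{eq:goal} and Lemma~\ref{lem:moment}.

\subsection{A lower bound on the defect}\label{sec:defect}

Fix a pattern. Until the end of Section~\ref{sec:count}, all implied constants are absolute.

A component of $K$ is \emph{anchored} if it contains a seed. A component without seeds is a \emph{bundle} if it has two points, and is \emph{large} otherwise. Every edge that selects noise lies in a bundle. Let $v_0$ be the number of nonseed points in anchored components, $g$ the number of large components, and $\beta$ the number of bundles. Write $v_F$ for the number of points in a large component $F$, and let
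\[
v^*=v_0+\sum_Fv_F
\]
be the number of nonseed points outside bundles.

Let $m$ be the rank of the functionals $\fy_i$. A solution in $\mathcal V$ on which they all vanish is constant on each component and zero on anchored components. Hence $D=m+g+\beta$. Together with $v=v^*+2\beta$, this gives
\begin{equation}\label{eq:delta}
\Delta=n-2m+v_0+\sum_F(v_F-2).
\end{equation}

Put two nodes in the same \emph{class} if $\fy_i=\pm\fy_{i'}$. Choose $m$ classes whose representative functionals are linearly independent, and call them \emph{basic}. Let $m_1$ and $m_2$ be the numbers of basic classes of sizes one and two, and let $n'=n-m_1-2m_2$. Every other basic class has at least three nodes, so $m\le m_1+m_2+n'/3$. Thus
\begin{equation}\label{eq:rank}
n-2m\ge n'/3-m_1 .
\end{equation}

For a basic class $\mathcal C$ and $c\in\{1,2,3\}$, call $(\mathcal C,c)$ \emph{heavy} if some node of $\mathcal C$ has its leg of color $c$ outside all bundles. Let $f$ be the number of heavy pairs with $|\mathcal C|\ge2$.

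\begin{lemma}\label{lem:defect}
We have $\Delta\ge(n'+f+g)/3$ and $v^*\le m_1+7\Delta$.
\end{lemma}

\begin{proof}
A bundle has at least two edges. If it contains a leg $(i,c)$, then by ($*$) its other edges are legs $(i',c)$ with $\fy_{i'}=\fy_i$. So a basic singleton has no leg in a bundle, and there are exactly $3m_1+f$ heavy pairs. We bound this number component by component.

A leg in an anchored component has its functional in the span of $v_0$ functionals $\fz_a$. At most $v_0$ basic classes have such a leg. So the anchored components account for at most $3v_0$ heavy pairs.

Now let $F$ be large. Consider the map $(\gamma_a)\mapsto\sum_a\gamma_a\fz_a$ on rational vectors that are indexed by the points of $F$ and have zero sum. Let $\kappa$ be the dimension of its kernel. The image has dimension $v_F-1-\kappa$, so at most that many basic classes have a leg in $F$.

Suppose that a basic class has legs of several colors in $F$, and select one of each color. Give their incidence vectors the signs for which they all map to the representative functional of the class. These vectors are distinct by ($*$). They lie in one coset of the kernel, and all have length $\sqrt2$. Hence there is at most one such color if $\kappa=0$. There are at most two if $\kappa=1$, because a line meets a sphere in at most two points. So $F$ accounts for at most
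\[
v_F-1\quad(\kappa=0),\qquad 2(v_F-2)\quad(\kappa=1),\qquad 3(v_F-3)\quad(\kappa\ge2)
\]
heavy pairs. Since $v_F\ge3$, each of these bounds is at most $3(v_F-2)-1$.

Summing over the components gives
\[
3m_1+f\le3v_0+3\sum_F(v_F-2)-g .
\]
With~\eqref{eq:delta} and~\eqref{eq:rank}, this proves the first claim. The same two relations then give
\[
v^*=\Delta-(n-2m)+2g\le\Delta+m_1+2g\le m_1+7\Delta .\qedhere
\]
\end{proof}

\subsection{The structure of a pattern}\label{sec:structure}

\begin{lemma}\label{lem:structure}
In a pattern of defect $\Delta$, one can choose disjoint sets of nodes called \emph{stars} and \emph{twins}, a set $U$ of $O(\Delta)$ nonseed points, and a set of \emph{good} nodes omitting only $O(\Delta)$ nodes, with the following properties.
\begin{enumerate}
\item[(a)] The three legs of a star $i$ share a nonseed point $a_i\notin U$ outside the bundles, called its \emph{center}. Distinct stars have distinct centers. The center is the head of all three legs (\emph{sign} $+$) or the tail of all three (sign $-$). The other three ends, called the \emph{far ends}, are seeds or points of $U$. The set $U$ consists of all nonseed points outside the bundles that are not centers.
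\item[(b)] The twins form pairs of partners $\{i,i'\}$ with equal labels. For each $c\in\{1,2,3\}$, the legs $(i,c)$ and $(i',c)$ are the only edges of a bundle.
\item[(c)] Every good node is a star or a twin. If $i$ is a good twin with partner $i'$, their two steps are the only edges of a bundle. Moreover, either both are first nodes or $i^-$ and $(i')^-$ are partners.
\item[(d)] If $i$ is a good star, then $a_i$ is the head of its step for sign $+$, and the tail for sign $-$. Unless $i$ is a first node, $i^-$ is a star of the same sign, and its center is the other end of this step.
\item[(e)] If there are $\tau$ pairs of twins, then $v-D\le3\tau+O(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Short relations.} Let $X$ consist of the $v^*$ nonseed points outside bundles and the $m_2$ basic classes of size two. Define a linear map $\Phi$ on $\mathbb Q^X$ as follows. It sends the unit vector $\mathbf e_a$ of a point to $\fz_a$, and the unit vector $\mathbf e_{\mathcal C}$ of a class to its representative functional.

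For an edge $e$ outside the bundles, let $\rho_e=\mathbf e_{\mathrm{head}(e)}-\mathbf e_{\mathrm{tail}(e)}$, with $\mathbf e_s=0$ for seeds. If $\{i\}$ is a basic singleton, then $\Phi\rho_{i,c}=\fy_i$ for $c=1,2,3$. So $\Phi$ has rank at least $m_1+m_2$. By Lemma~\ref{lem:defect}, its kernel has dimension at most $7\Delta$.

Let $W\subset X$ be the union of the supports of all kernel vectors with at most six nonzero entries. The span of these vectors has a basis consisting of at most $7\Delta$ of them. Every such vector is supported on the union of the supports of that basis. Hence $|W|\le42\Delta$.

\emph{Stars.} Let $\{i\}$ be a basic singleton. The differences of $\rho_{i,1},\rho_{i,2},\rho_{i,3}$ lie in the kernel and have at most four nonzero entries. So these three vectors have the same restriction to $X\setminus W$. By ($*$), that restriction cannot have two nonzero entries. If it is zero, then $\fy_i\in\Phi(\mathbb Q^W)$, which happens for at most $|W|$ basic singletons by linear independence.

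For every other basic singleton, the restriction is $\pm\mathbf e_{a_i}$ for a point $a_i\notin W$. Let $J$ be the set of these nodes, and let $J'=\{a_i:i\in J\}$. The independent functionals $\fy_i$, $i\in J$, lie in $\Phi(\mathbb Q^{J'\cup W})$. Thus $|J|\le|J'|+|W|$, and at most $2|W|$ nodes of $J$ share their point $a_i$ with another node of $J$.

The remaining nodes of $J$ are the stars. There are at least $m_1-3|W|$ of them. Define $U$ as in (a), so that $|U|\le7\Delta+3|W|$. A far end is a seed or a point of $W$, and no point of $W$ is a center. This proves (a).

\emph{Twins.} The twins are the nodes of those basic classes of size two that are outside $W$ and belong to no heavy pair. Let $\{i,i'\}$ be such a class. Each leg $(i,c)$ lies in a bundle, whose only other edge must be $(i',c)$. Hence $\fy_i=\fy_{i'}$, and in any configuration with this pattern,
\[
y_i-y_{i'}=s_{i,c}-s_{i',c}\qquad(c=1,2,3).
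\]
Since $s_{i,1}\ne s_{i,2}$, the Sidon property forces this common difference to be zero. So the partners have the same labels and the same site. This proves (b).

\emph{Steps.} Call the stars, the twins and the root \emph{regular}. By Lemma~\ref{lem:defect}, the number of other nodes is at most
\[
n'+3|W|+2(|W|+f)=O(\Delta).
\]
Call the step of $i$ regular if both $i$ and $i^-$ are regular. All but $O(\Delta)$ steps are regular. Note that $i$ and $i^-$ are never partners, because their sites lie in different slabs.

Suppose that a bundle contains the regular steps of two distinct nodes $i$ and $i'$. By ($*$),
\[
\fy_i-\fy_{i^-}=\fy_{i'}-\fy_{(i')^-}.
\]
Apart from the equality between partners, the functionals of stars and twins are linearly independent. Comparing coefficients shows that $i$ and $i'$ are partners. It also shows that their predecessors are either partners or both the root. In particular, a bundle contains at most two regular steps.

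Call a node \emph{good} if its step is regular and shares no bundle with an irregular step. By the preceding paragraph, only $O(\Delta)$ nodes are not good. Moreover, a good node whose step lies in a bundle is a twin and satisfies (c).

Now let $i$ be good, with its step outside the bundles. For a regular node $l$, let $\pi_l$ be $\rho_{l,1}$ if $l$ is a star, $\mathbf e_{\mathcal C}$ if $l$ is a twin of class $\mathcal C$, and $0$ if $l$ is the root. Then $\Phi\pi_l=\fy_l$. The vector
\[
\rho_{i,0}-\pi_i+\pi_{i^-}
\]
lies in the kernel and has at most six nonzero entries, so it vanishes outside $W$.

Outside $W$, the vector $\pi_l$ is a signed unit vector unless $l$ is the root, and $\pi_i$ and $\pi_{i^-}$ have disjoint supports. The vector $\rho_{i,0}$ has no class coordinates. Therefore neither $i$ nor $i^-$ is a twin. Comparing the coordinates at the centers gives (d). This also completes the proof of (c).

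\emph{Bundles.} Only $O(\Delta)$ bundles contain an edge of a node that is not good. A good star has no edge in a bundle, so all other bundles consist of edges of twins. There are $8\tau$ such edges, and hence $\beta\le4\tau+O(\Delta)$. Finally,
\[
v-D=v^*+\beta-m-g\le7\Delta+\beta-m_2\le3\tau+O(\Delta),
\]
because $m_2\ge\tau$. This proves (e).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}\label{sec:count}

Nonnegativity of the defect follows from Lemma~\ref{lem:defect}. For each pattern of defect $\Delta$, fix a structure as in Lemma~\ref{lem:structure}. We will describe the pattern with few choices.

\emph{\textbf{Far ends of stars.}} Consider a star with sign $\eta$, labels $s_1,s_2,s_3$ and corresponding far ends $p_1,p_2,p_3$. Its leg equations give
\begin{equation}\label{eq:far}
z_{p_c}-z_{p_{c'}}=\eta(s_c-s_{c'})\qquad(c,c'\in\{1,2,3\}).
\end{equation}

Suppose that all three far ends are seeds. If $\eta=-1$, the three sums $p_c+s_c$ are equal. By the Sidon property, the three distinct labels would then belong to one pair, which is impossible. So $\eta=+1$, and the Sidon property gives $p_c=s_c$ for every $c$. We call such a star \emph{direct}. The center of a direct star $i$ has position $y_i$.

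To handle the other stars, start with the partition of $U\cup\{\text{seeds}\}$ in which the seeds form one block and every point of $U$ forms its own block. Go through the stars in a fixed order. If the far ends of a star do not lie in one block, call it \emph{linking} and merge their blocks. There are at most $|U|$ linking stars. By~\eqref{eq:far}, their labels, signs and far ends determine the difference between the positions of any two points in the same final block.

Call a node \emph{special} if it is linking or is not good. There are $O(\Delta)$ special nodes. Call a star \emph{shifted} if it is neither special nor direct, and let $\omega$ be the number of shifted stars.

\emph{\textbf{Describing a pattern.}} Seeds name themselves, a center is named by its star, and the points of $U$ are numbered. A point in a bundle is named as the head or tail of the first edge of that bundle, in a fixed order of the edges. There are $O(nj)$ names. The description has three parts.

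First, record $|U|$. For each node, record which of its edges select noise, whether it is special, and whether it is a twin, a direct star, another star of a given sign, or none of these. This has $e^{O(n)}$ possibilities.

Second, describe each special node and each first node in full. That is, give its labels, the names of its eight ends and, if it is a twin, its partner. This has $e^{O(n)}(nj)^{O(\Delta+q)}$ possibilities. It includes all the linking stars.

Third, go along each strand and describe the remaining nodes, all of which are good.

\begin{itemize}
\item \emph{Twins.} The partner of $i^-$ is already known. By Lemma~\ref{lem:structure}(c), its successor is the partner of $i$. This determines the four bundles containing the edges of $i$. The labels have at most $j^3$ possibilities for each \emph{pair} of twins.

\item \emph{Direct stars.} The step is determined by Lemma~\ref{lem:structure}(d). The labels have at most $j^3$ possibilities, and they determine the legs.

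\item \emph{Shifted stars.} The step is again determined. For each far end, specify a point of $U$ or state that it is a seed. This has at most $(1+|U|)^3$ possibilities. Some far end lies in $U$, say $p_1$. Specify $s_2$ and $s_3$, which has at most $j^2$ possibilities.

The remaining data are now determined, because the three far ends lie in one block. If another far end lies in $U$, say $p_2$, then $z_{p_1}-z_{p_2}$ is known and~\eqref{eq:far} gives $s_1$. If in addition $p_3$ is a seed, then $z_{p_1}$ is known and~\eqref{eq:far} gives $p_3$. Otherwise $p_2$ and $p_3$ are both seeds. They are then determined by their nonzero difference $\eta(s_2-s_3)$. Again $z_{p_1}$ is known, so~\eqref{eq:far} gives $s_1$.
\end{itemize}

The total exponent of $j$ in the third part is at most
\[
3\tau+3(n-2\tau-\omega)+2\omega=3n-3\tau-\omega .
\]
Thus the number of patterns with given $\Delta,\tau,\omega$ is at most
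\[
e^{O(n)}(1+\Delta)^{3n}(nj)^{O(\Delta+q)}\,j^{3n-3\tau-\omega}.
\]
By Lemma~\ref{lem:structure}(e) and $v\ge D$, each has $\mu^{v-D}\le(1+\mu)^{3\tau+O(\Delta)}$. Since $j\ge L(1+\mu)$, their total contribution is at most
\begin{equation}\label{eq:weighted}
e^{O(n)}(1+\Delta)^{3n}(nj)^{O(\Delta+q)}\,j^{3n}\,L^{-(2\tau+\omega)} .
\end{equation}

\emph{\textbf{Strands without special nodes.}} All but $O(\Delta)$ of the $q$ strands contain no special node. By Lemma~\ref{lem:structure}(c) and (d), such a strand consists entirely of twins, or entirely of stars of one sign.

Suppose that it consists of stars and that one of them is direct. Then all signs are $+$. For each node $i$ after the first, the step has head $a_i$ and tail $a_{i^-}$. So $z_{a_i}-y_i$ is constant along the strand, and it is zero at the direct star. Every edge $(i,c)$ of the strand therefore has head $y_i$. None of these edges selects noise, because none lies in a bundle. The strand is thus true, which contradicts admissibility.

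Hence each strand without special nodes consists of $\ell$ twins or of $\ell$ shifted stars. It follows that
\[
2\tau+\omega\ge\ell\max\{q-O(\Delta),\,0\}.
\]
Substituting this into~\eqref{eq:weighted} and summing over the at most $(n+1)^2$ values of $(\tau,\omega)$ proves Lemma~\ref{lem:count}.

\subsection{Proof of Lemma~\ref{lem:dense}}

Here $\mu\ge1$ and $\theta\le\log^{-4}N$. We use $O(N^2)$ tail estimates, each with failure probability $O(N^{-4})$. First, Lemma~\ref{lem:freedman} gives
\begin{equation}\label{eq:linear}
\sum_u\xi(u)=O(\sqrt{k\log N}),\qquad \sum_u\xi(u)^2=(1+o(1))k\nu_2 .
\end{equation}
The first estimate implies the claim about $T$.

Next, let $H$ be a fixed loopless directed multigraph on $\Gamma$ of bounded degree, and let $r\in\{1,2\}$. Split $H$ into a bounded number of matchings. Within a matching, the products $\xi(u)^r\xi(u')$ are independent, centered and bounded, and each has variance $O(\theta^2)$. Lemma~\ref{lem:freedman} gives
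\begin{equation}\label{eq:quad}
\sum_{(u,u')\in H}\xi(u)^r\xi(u')=O(\sqrt\mu\log N).
\end{equation}
Together with~\eqref{eq:b} and the Gaussian tail bound, this proves the claim about $|b(t)|$.

For the last claim, write
\[
\sum_sx(s)b(y-s)=\bar x\sum_{t\ne0}b(t)+\sum_{s\ne y}\xi(s)\zeta(y-s)+\sum_{\substack{s+u'-u=y\\u'\ne u}}\xi(s)\xi(u)\xi(u').
\]
We have
\[
\sum_{t\ne0}b(t)=\Big(\sum_u\xi(u)\Big)^2-\sum_u\xi(u)^2+\sum_{t\ne0}\zeta(t)=O(k\log N),
\]
so the first term is $O(\theta k\log N)=o(k)$. Given $x$, the second term is Gaussian with variance $O(k\mu)$. It is therefore $O(\sqrt{k\mu\log N})=o(k)$.

Split the third term into three parts.

The terms with $u=s$ have $u'=y$. By~\eqref{eq:linear}, they sum to
\[
\xi(y)\sum_{s\ne y}\xi(s)^2=k\nu_2\,x(y)+o(k).
\]

The terms with $u'=s$ sum to $\sum_{s\ne y}\xi(s)^2\xi(2s-y)$. The underlying multigraph has degree at most $1+2^d$, so this is $o(k)$ by~\eqref{eq:quad}.

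In the remaining terms, $s,u,u'$ are distinct. Order $\Gamma$ and group these terms by their last site $z$. Their sum is $\sum_z\xi(z)Q_z$, where $Q_z$ depends only on earlier sites. Once $z$ and its role are fixed, the other two sites have a prescribed sum or difference. So $Q_z$ has the form~\eqref{eq:quad}, and $|Q_z|\le C\sqrt\mu\log N$ for all $z$ with the required probability.

Replace $Q_z$ by zero whenever this bound fails. The resulting sum is a martingale with increments $O(\sqrt\mu\log N)$ and total conditional variance $O(k\mu\log^2N)$. By Lemma~\ref{lem:freedman}, it is
\[
O\big(\sqrt{k\mu}\,\log^{3/2}N\big)=O\big(k\sqrt{\theta\log^3N}\big)=o(k).
\]
A union bound over $y$ completes the proof.

\begin{thebibliography}{99}
\bibitem{SSL} S.~Skiena, W.~D. Smith, and P.~Lemke, ``Reconstructing sets from interpoint distances,'' in \emph{Proc. Symp. Computational Geometry}, 1990.
\bibitem{ELB} V.~Elser, T.-Y. Lan, and T.~Bendory, ``Benchmark problems for phase retrieval,'' \emph{SIAM J. Imaging Sci.}, 2018. arXiv:1706.00399.
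\bibitem{BE} T.~Bendory and D.~Edidin, ``Toward a mathematical theory of the crystallographic phase retrieval problem,'' \emph{SIAM J. Math. Data Sci.}, 2020. arXiv:2002.10081.
\bibitem{Ranieri} J.~Ranieri, A.~Chebira, Y.~M. Lu, and M.~Vetterli, ``Phase retrieval for sparse signals: Uniqueness conditions,'' arXiv:1308.3058, 2013.
\bibitem{ZZ} R.~Zhang and H.~Zhang, ``Stability of sparse crystallographic phase retrieval,'' arXiv:2611.40405, 2026.
\bibitem{JOH} K.~Jaganathan, S.~Oymak, and B.~Hassibi, ``Sparse phase retrieval: Uniqueness guarantees and recovery algorithms,'' \emph{IEEE Trans. Signal Process.}, 2017. arXiv:1311.2745.
\bibitem{NW} A.~Novikov and S.~White, ``Support recovery for sparse multidimensional phase retrieval,'' arXiv:2011.00619, 2020.
\bibitem{Elser} V.~Elser, ``The complexity of bit retrieval,'' \emph{IEEE Trans. Inf. Theory}, 2018. arXiv:1601.03428.
\bibitem{HGS} N.~Howgrave-Graham and M.~Szydlo, ``A method to solve cyclotomic norm equations $f*\bar f$,'' in \emph{Proc. Algorithmic Number Theory Symp.}, 2004.
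\bibitem{Buerger} M.~J. Buerger, \emph{Vector Space and Its Application in Crystal-Structure Investigation}. Wiley, 1959.
\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov, ``Finding a large hidden clique in a random graph,'' \emph{Random Structures Algorithms}, 1998.
\bibitem{DGP} Y.~Dekel, O.~Gurel-Gurevich, and Y.~Peres, ``Finding hidden cliques in linear time with high probability,'' \emph{Combin. Probab. Comput.}, 2014.
\bibitem{DM} Y.~Deshpande and A.~Montanari, ``Finding hidden cliques of size $\sqrt{N/e}$ in nearly linear time,'' \emph{Found. Comput. Math.}, 2015.
\bibitem{Massoulie} L.~Massouli\'e, ``Community detection thresholds and the weak Ramanujan property,'' in \emph{Proc. STOC}, 2014.
\bibitem{HS} S.~B. Hopkins and D.~Steurer, ``Efficient Bayesian estimation from few samples: Community detection and related problems,'' in \emph{Proc. FOCS}, 2017.
\bibitem{FK} Z.~F\"uredi and J.~Koml\'os, ``The eigenvalues of random symmetric matrices,'' \emph{Combinatorica}, 1981.
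\bibitem{BMS} T.~Bendory, O.~Mickelin, and A.~Singer, ``Sparse multi-reference alignment: Sample complexity and computational hardness,'' arXiv:2109.11656, 2021.
\bibitem{Freedman} D.~A. Freedman, ``On tail probabilities for martingales,'' \emph{Ann. Probab.}, 1975.
\end{thebibliography}

\end{document}
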